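# Strategy-Proof Allocation with Preference Intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classic theorems limit the fair and truthful assignment of indivisible items. Zhou's covers mechanisms that elicit cardinal utilities, but it demands ex-ante Pareto efficiency. Bogomolnaia and Moulin's demands only ordinal efficiency, but it covers only mechanisms that ignore preference intensities. This paper closes the gap between them. With four or more agents, no strategy-proof mechanism is ordinally efficient and treats equals equally, whatever it elicits. Insisting on efficiency forces nearly dictatorial treatment of some identical agents, and insisting on equal treatment forces a loss proportional to the number of agents. The proof identifies markets in which all strategy-proof and ex-post efficient mechanisms misallocate the same amount on average. The threshold of four is sharp. With three agents we construct a strategy-proof, ordinally efficient and envy-free mechanism, a combination that is impossible without intensities. We also give a strategy-proof extension of Random Priority that uses ordinal intensities.

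> *"When is a mechanism designer justified in only asking for ordinal information about preferences?"*
>
> Gabriel Carroll (2018)

> *"[E]ven when the agents agree, or partially agree, on their preference order, they may still disagree on preference intensities."*
>
> Rediet Abebe, Richard Cole, Vasilis Gkatzelis and Jason Hartline (2020)

## 1 Introduction

A planner who assigns indivisible items without money must use lotteries if identical agents are to be treated alike. The standard procedure is Random Priority (RP), under which agents choose in a random order. RP is strategy-proof and every allocation it draws is Pareto-efficient. Its lotteries, however, need not be *ordinally efficient*: agents can sometimes exchange probability shares so that all of them gain in the sense of stochastic dominance. Bogomolnaia and Moulin (2001) proved that, with four or more agents, this defect is shared by every strategy-proof mechanism that treats equals equally and asks only for rankings.

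A natural response is to ask for more than rankings. Hylland and Zeckhauser (1979) ask for cardinal utilities, and Gerasimou (2026) asks agents to rank preference improvements. Both proposals can be manipulated, and the latter paper raises the issue of whether intensities can be elicited truthfully at all. The classic negative result for mechanisms that use intensities is due to Zhou (1990). It rules out ex-ante Pareto efficiency, which is much more demanding than ordinal efficiency. The two theorems thus leave a basic question open: *can a planner who elicits preference intensities remove the inefficiency of RP while keeping its fairness and its incentives?*

We show that she cannot. An example conveys the reason. Agents 1 and 2 compete for item $a$, and agents 3 and 4 compete for item $b$. The two losers receive $c$ and $d$. Agents 1 and 3 prefer $c$ to $d$, and the other two prefer $d$ to $c$. Table 1 shows the outcome of RP.

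**Table 1.** Assignment probabilities under Random Priority.

| Agent | Ranking | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|---|
| 1 | $a\succ c\succ d\succ b$ | 1/2 | 0 | 3/8 | 1/8 |
| 2 | $a\succ d\succ c\succ b$ | 1/2 | 0 | 1/8 | 3/8 |
| 3 | $b\succ c\succ d\succ a$ | 0 | 1/2 | 3/8 | 1/8 |
| 4 | $b\succ d\succ c\succ a$ | 0 | 1/2 | 1/8 | 3/8 |

With probability $1/4$, item $c$ goes to an agent who would rather have $d$. A mechanism that elicits intensities can make this probability depend on how much agents 1 and 3 value $c$. Suppose, however, that each of these two values is drawn uniformly between the agent's values for $d$ and for her favourite, and that agents 2 and 4 are almost indifferent between $c$ and $d$. We prove that the average probability is then $1/4$, up to an arbitrarily small error, under *every* strategy-proof and ex-post efficient mechanism. Intensities can move the misallocation between profiles, but they cannot reduce its average.

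Theorem 2 establishes this invariance for a general class of markets. It yields our main result, Theorem 1: with $n\ge4$ agents, no mechanism is strategy-proof, ordinally efficient and symmetric. No continuity, non-bossiness or neutrality is assumed. The result contains Bogomolnaia and Moulin's theorem and, for $n\ge4$, Zhou's.

The conflict is also large. Under any strategy-proof and ordinally efficient mechanism, there is a profile where two identical agents share their favourite item and one of them receives less than $1/\lfloor n/2\rfloor$ of it. Under any strategy-proof and symmetric mechanism, there is a profile where a probability mass of order $n$ can be reassigned at nobody's expense (Theorem 3).

These conclusions do not arise because strategy-proofness makes intensities useless. Nesterov (2017) proved that no ranking-based mechanism for three agents is strategy-proof, ex-post efficient and envy-free. Theorem 4 shows that this impossibility disappears once intensities are elicited, even if ordinal efficiency is required. Finally, we return to ordinal intensities. For every $n\geq 3$ they can be elicited truthfully by an extension of RP, which improves on RP when agents agree on the ranking of the items (Proposition 1). Fully efficient use of them, however, is impossible already with three agents (Proposition 2).

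### Related Literature

Martini (2016) and Nesterov (2017) prove further impossibilities for ranking-based mechanisms. Closest to our argument is Basteck and Ehlers (2026). In a model with outside options, they show that every ranking-based, strategy-proof and ex-post efficient mechanism that treats equals equally wastes at least $1/4$ of some item at some profile. Their example for RP resembles Table 1. Our invariance theorem allows arbitrary use of intensities, assumes no fairness, and determines the average misallocation from both sides.

For cardinal mechanisms, Anno (2024) obtains Zhou-type results when agents share a ranking, and Abebe et al. (2020) truthfully approximate the Nash bargaining solution. Other work justifies ordinal mechanisms through additional requirements, such as robustness to interdependent values (Carroll, 2018), continuity (Ehlers et al., 2020) or monotonicity (Basteck, 2025). In voting, strategy-proofness and unanimity already exclude the use of intensities (Hylland, 1980). Section 5 shows that there is no such reduction in assignment problems. To our knowledge, the compatibility of ordinal efficiency, symmetry and strategy-proofness for cardinal mechanisms has not been settled before.

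Our proof uses two standard tools: the envelope formula of Myerson (1981), and alternating sums over a cube of reports, which Walker (1980) used to study budget balance. We apply the alternating sum within each of several groups of agents and then multiply the resulting identities. Our three-agent mechanism uses lotteries of the quadratic-scoring kind (see Feige and Tennenholtz, 2010) and, as in McAfee (1992), a price set by an agent who does not trade. Csáji and Pejó (2026) improve on RP by a different, ranking-based modification when agents outnumber items.

## 2 Preliminaries

There is a set $N=\{1,\dots,n\}$ of agents and a set $A$ of $n$ items. A *utility function* is an injective map $u_i:A\to\mathbb R$, and a *profile* $u$ lists one for each agent. A *random allocation* is a doubly stochastic matrix $x$. Its row $x_i$ is agent $i$'s lottery, $x_i(B)$ is her probability of an item in $B\subseteq A$, and $u_i\cdot x_i$ is her expected utility.

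A *mechanism* is an arbitrary map $f$ from profiles to random allocations. It is

- *strategy-proof* if $u_i\cdot f_i(u)\ge u_i\cdot f_i(u_i',u_{-i})$ for all $u$, $i$ and $u_i'$;
- *symmetric* if $u_i=u_j$ implies $u_i\cdot f_i(u)=u_i\cdot f_j(u)$;
- *envy-free* if $u_i\cdot f_i(u)\ge u_i\cdot f_j(u)$ for all $u$, $i$ and $j$.

Symmetry is implied by envy-freeness, and also by the requirement that equal reports receive equal lotteries. By the revelation principle, this framework covers every message space in which expected-utility maximizers have dominant strategies.

A random allocation $y$ *dominates* $x$ if each $y_i$ weakly first-order stochastically dominates $x_i$ under $i$'s ranking. A random allocation $x$ is

- *ex-post efficient* if it is a mixture of Pareto-efficient deterministic allocations;
- *ordinally efficient* if no $y\ne x$ dominates it;
- *ex-ante efficient* if it is Pareto-efficient in expected utilities.

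A mechanism has one of these properties if all its outcomes do. We use three known facts. The first two are from Bogomolnaia and Moulin (2001) and the third is from Abdulkadiroğlu and Sönmez (1998).

**(F1)** Ex-ante efficiency implies ordinal efficiency, which implies ex-post efficiency.

**(F2)** Write $a\rhd b$ if some agent $i$ prefers $a$ to $b$ and has $x_i(b)>0$. Then $x$ is ordinally efficient if and only if $\rhd$ is acyclic.

**(F3)** A deterministic allocation is Pareto-efficient if and only if it results from letting the agents, in some order, each take their favourite remaining item.

We will also pass to *submarkets*. Suppose that agents and items are partitioned into cells, each with as many agents as items, and that every agent prefers the items of her cell to all others. By (F3), an ex-post efficient allocation keeps every item within its cell. Fix the reports outside one cell, and extend each utility function on that cell's items by giving lower values to the remaining items. An ex-post efficient mechanism then induces an ex-post efficient mechanism on the cell, which inherits strategy-proofness, symmetry and ordinal efficiency.

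## 3 Impossibility and Invariance

### 3.1 The Main Result

**Theorem 1 (Impossibility).** *Let $n\ge4$, and let $f$ be strategy-proof and ordinally efficient. Then $f$ is not symmetric. Moreover, at some profile two agents report the same utility function, one of them receives their common favourite with probability less than $1/\lfloor n/2\rfloor$, and the other receives it with the remaining probability.*

Proofs for ranking-based mechanisms rely on the fact that an agent who swaps two adjacent items leaves her probabilities of all other items unchanged. This fails when intensities are elicited, because her lottery can change while her ranking stays fixed. We therefore look for a quantity that such changes cannot affect.

### 3.2 District Markets

Fix $k\ge2$ and integers $r_1,\dots,r_k\ge2$ with sum $n$. Divide the agents into *districts* $N_1,\dots,N_k$ of these sizes. The items consist of

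- a set $X_g$ of $r_g-1$ *local* items for each district $g$;
- one *central* item $c$;
- a set $D$ of $k-1$ *fallback* items.

Fix an integer $T\ge2$ and let $\delta=1/T$. Each member of $N_g$ has $T+2$ possible *types* $u_g^0,\dots,u_g^{T+1}$, which differ only in the value of $c$. They assign distinct values in $(1,1+\delta)$ to $X_g$, in $(-\delta,0)$ to $D$, and in $(-2,-1)$ to the local items of other districts. Type $s$ values $c$ at $t_s$, where

$$t_0=-\delta,\qquad t_s=\left(s-\tfrac12\right)\delta\quad(1\le s\le T),\qquad t_{T+1}=1+\delta .$$

Type $0$ is *averse*: it ranks $c$ below the fallback items. Types $1,\dots,T$ are *willing*: they rank $c$ between the local and the fallback items. Type $T+1$ is *keen*: it ranks $c$ first.

Given a mechanism, let $W(u)$ be the probability that $c$ goes to an averse agent at profile $u$. A *test profile* has exactly one willing agent in each district, all other agents being averse. We write $\mathbb E$ for the average over all test profiles.

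**Theorem 2 (Invariance).** *Every strategy-proof and ex-post efficient mechanism satisfies*

$$\left|\,\mathbb E\,W-\prod_{g=1}^k\Big(1-\frac1{r_g}\Big)\right|\le n2^n\delta .$$

**Example 1.** With $k=r_1=r_2=2$, the test profiles have the rankings of Table 1, up to exchanging the two members of a district. The product equals $1/4$. RP has $W=1/4$ at every test profile. A fixed priority order has $W=1$ when both willing agents precede their rivals and $W=0$ otherwise, so its average is also $1/4$. ♦

***Proof of Theorem 2.*** Throughout the proof, all agents report types from the lists above. We first record what ex-post efficiency implies.

**Lemma 1.** *In every Pareto-efficient deterministic allocation:*

1. *all items of $X_g$ go to members of $N_g$, and the remaining member receives an item of $D\cup\{c\}$;*
2. *if a district has a keen member, then none of its non-keen members receives $c$;*
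3. *if any agent is keen, then no averse agent receives $c$.*

*Proof.* (1) Generate the allocation as in (F3). Suppose that some agent takes another district's item, and consider the first who does, say a member of $N_g$. At her turn, all of $X_g\cup D\cup\{c\}$ is gone.

Before her turn, no district $h$ has taken two items of $D\cup\{c\}$. Otherwise one of them would belong to $D$, and it would have been taken only after $r_h-1$ members of $N_h$ had exhausted $X_h$. This would require $r_h+1$ members. District $g$ has taken no such item, because its other members hold $X_g$. Hence at most $k-1$ of the $k$ items in $D\cup\{c\}$ are gone, a contradiction.

(2) If a non-keen member held $c$, the keen member would hold a local item by (1). Both would gain by swapping.

(3) Suppose that an averse agent $i$ holds $c$ and that $j$ is keen. By (2) they belong to different districts. If $j$ holds a fallback item, both gain by swapping. Otherwise $j$ holds a local item, and another member $l$ of her district holds a fallback item. Give $c$ to $j$, give $j$'s item to $l$, and give $l$'s item to $i$. All three gain. □

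Next we record what strategy-proofness implies for one agent.

**Lemma 2.** *Fix $i\in N_g$ and the types of all other agents. Let $p^s$ be her lottery when she reports type $s$, and let $\bar q=\delta\sum_{s=1}^Tp^s(c)$. Then*

$$\big|\,p^{T+1}(X_g\cup\{c\})-p^0(X_g)-\bar q\,\big|\le4\delta, \tag{1}$$

$$p^s(X_g)\le p^0(X_g)+2\delta\quad\text{for all }s. \tag{2}$$

*Proof.* By Lemma 1, each $p^s$ is supported on $X_g\cup D\cup\{c\}$. Every lottery $p$ on this set satisfies

$$|u_g^0\cdot p-p(X_g)|\le\delta,\qquad |u_g^{T+1}\cdot p-p(X_g\cup\{c\})|\le\delta. \tag{3}$$

Since $u_g^0\cdot p^s\le u_g^0\cdot p^0$, inequality (2) follows.

Let $V_s=u_g^s\cdot p^s$. The two incentive constraints between types $s$ and $s+1$ give

$$(t_{s+1}-t_s)\,p^s(c)\le V_{s+1}-V_s\le(t_{s+1}-t_s)\,p^{s+1}(c).$$

The first and last increments $t_{s+1}-t_s$ equal $3\delta/2$, and the others equal $\delta$. Summing gives $\bar q\le V_{T+1}-V_0\le\bar q+2\delta$. Together with (3), this proves (1). □

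We now combine the constraints of all members of a district. For $J\subseteq N_g$, let $[J]$ denote the reports of district $g$ in which the members of $J$ are keen and the rest are averse. Let $[i,s]$ denote the reports in which $i$ has the willing type $s$ and the rest are averse. For a function $\varphi$ of the district's reports, define

$$L_g\varphi=\sum_{\varnothing\ne J\subseteq N_g}(-1)^{|J|}\varphi([J])+\sum_{i\in N_g}\delta\sum_{s=1}^T\varphi([i,s]).$$

The coefficients of $L_g$ sum to $r_g-1$. Their absolute values sum to $2^{r_g}-1+r_g\le2^{r_g+1}$.

Let $G_g$ be the probability that $c$ goes to a member of $N_g$ who is not averse.

**Lemma 3.** *For any fixed types outside district $g$, we have $|L_gG_g|\le r_g2^{r_g+1}\delta$.*

*Proof.* At the reports $[J]$, let $Y_i(J)$ be agent $i$'s probability of $X_g\cup\{c\}$ if $i\in J$, and her probability of $X_g$ if $i\notin J$. By Lemma 1(1),

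$$\sum_{i\in N_g}Y_i(J)=r_g-1+G_g([J]).$$

Multiply by $(-1)^{|J|}$ and sum over all $J\subseteq N_g$. The constant cancels and $G_g([\varnothing])=0$, so

$$\sum_{J\ne\varnothing}(-1)^{|J|}G_g([J])=-\sum_{i\in N_g}\ \sum_{J\subseteq N_g\setminus\{i\}}(-1)^{|J|}\big(Y_i(J\cup\{i\})-Y_i(J)\big). \tag{4}$$

By (1), each of the $r_g2^{r_g-1}$ differences on the right is within $4\delta$ of the corresponding $\bar q$. If $J\ne\varnothing$, then $i$ has a keen neighbour, so $\bar q=0$ by Lemma 1(2). If $J=\varnothing$, then $\bar q=\delta\sum_{s=1}^TG_g([i,s])$. Substituting in (4) proves the lemma. □

Finally, we apply the operators of all districts at once. They act on disjoint sets of variables, so they commute. Let $L=L_1\cdots L_k$. Since $c$ is always assigned,

$$1=W+\sum_{g=1}^kG_g .$$

We evaluate $L$ on each term.

- The constant gives $L1=\prod_g(r_g-1)$.
- Applying $L_g$ first and using Lemma 3 gives $|LG_g|\le r_g2^{n+k}\delta$.
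- By Lemma 1(3), $W$ vanishes whenever some district reports $[J]$ with $J\ne\varnothing$. Only test profiles remain, so $LW=\big(\prod_gr_g\big)\,\mathbb E\,W$.

Therefore

$$\Big|\prod_g(r_g-1)-\Big(\prod_gr_g\Big)\mathbb E\,W\Big|\le n2^{n+k}\delta .$$

Dividing by $\prod_gr_g\ge2^k$ completes the proof. ■

### 3.3 From Invariance to Impossibility

***Proof of Theorem 1.*** Let $k=\lfloor n/2\rfloor$. By (F1), $f$ is ex-post efficient, so we may pass to a submarket and assume $n=2k$. Take $k$ districts of size two and write $X_g=\{a_g\}$. Choose $T$ so large that

$$n2^n\delta\le2^{-k-1}\qquad\text{and}\qquad4\delta<2^{-k-1}/k .$$

By Theorem 2, some test profile has $W\ge2^{-k-1}$. At this profile an averse agent receives $c$ with positive probability, so $d\rhd c$ for every $d\in D$. By (F2), no willing agent receives a fallback item with positive probability.

Let $\ell_g$ be the probability that the willing agent of district $g$ does not receive $a_g$. In that event she receives $c$, so $\sum_g\ell_g=1-W$. Hence some district $g$ has

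$$\ell_g\le\frac{1-2^{-k-1}}k<\frac1k-4\delta .$$

Now let the willing agent of this district report the averse type. The two members of $N_g$ then report the same utility function. By (2), she misses $a_g$ with probability less than $1/k-2\delta$. By Lemma 1(1), this is the probability that her neighbour receives it.

By (3), her expected utility exceeds her neighbour's by more than $(1-2/k+4\delta)-2\delta>0$. Thus $f$ is not symmetric. ■

The proof uses only finitely many profiles and the incentive constraints between them. The values of the items other than $c$ can be chosen generically, so that no type has two equal positive utility differences. The theorem therefore also holds on the domain of strict intensities studied by Gerasimou (2026).

## 4 The Size of the Efficiency Loss

Theorem 1 measures the unfairness that efficiency requires. We now measure the inefficiency that fairness requires. Define the *loss* of a random allocation $x$ at a profile as

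$$\max\Big\{\tfrac12\sum_{i\in N}\|y_i-x_i\|_1\ :\ y\text{ dominates }x\Big\}.$$

This is the probability mass that can be reassigned without hurting anyone, whatever the agents' intensities. It is at most $n$, and it is zero exactly when $x$ is ordinally efficient.

**Theorem 3 (Linear Loss).** *There is an absolute constant $\gamma>0$ such that the following hold for every $n\ge4$, every strategy-proof and symmetric mechanism $f$, and every $\varepsilon>0$.*

1. *At some profile, the loss of $f$ is at least $\gamma n$.*
2. *If $f$ is ex-post efficient, then at some profile its loss is at least $\frac12\lfloor n/4\rfloor-\varepsilon$.*
3. *If $f$ is ex-post efficient and $2\le k\le\sqrt n$, then at some profile a dominating allocation reassigns at least $(1-1/k)^k-\varepsilon$ of a single item.*

This and all remaining proofs are in the Appendix. The quantity $(1-1/k)^k$ equals $1/4$ for $k=2$, which is the constant of Basteck and Ehlers (2026), and it increases to $1/e$.

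## 5 The Gains from Truthful Elicitation

### 5.1 Envy-Freeness with Three Agents

Let $n=3$. Normalize each agent's utilities to $1$, $t$ and $0$, and call $t\in(0,1)$ her *intensity*. We write rankings as words, such as $abc$, and lotteries in the order $(a,b,c)$. Let $\mathbf e=(\frac13,\frac13,\frac13)$ and, for $\tau\in[0,1]$,

$$P(\tau)=\Big(\frac12-\frac{\tau^2}6,\ \frac\tau3,\ \frac13+\frac{(1-\tau)^2}6\Big),\qquad Q(\tau)=\Big(\frac12+\frac{\tau^2}6,\ 0,\ \frac12-\frac{\tau^2}6\Big),$$

$$R(\tau)=\Big(0,\ 1-\frac\tau3,\ \frac\tau3\Big),\qquad z(\tau)=\frac13\,(-\tau,\ 1,\ \tau-1).$$

The *score* of an agent whose favourite is $a$ is her intensity if her ranking is $abc$, and zero if it is $acb$. The mechanism distinguishes three cases and breaks ties between scores uniformly at random.

*Case 1.* The favourites are distinct. Each agent receives her favourite.

*Case 2.* Exactly two agents, the *rivals*, share a favourite. Call it $a$, and call the third agent's favourite $b$. Let $\tau$ be the higher of the rivals' scores. The rival with that score receives $P(\tau)$, the other rival receives $Q(\tau)$, and the third agent receives $R(\tau)$.

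*Case 3.* All agents share a favourite $a$. Let $b$ be the item that at least two of them rank second, and let $\tau$ be the median score. In increasing order of score, the agents receive $\mathbf e-z(\tau)$, $\mathbf e$ and $\mathbf e+z(\tau)$.

In each case the three lotteries sum to $(1,1,1)$, so the outcome is a random allocation.

**Theorem 4 (Possibility).** *This three-agent mechanism is strategy-proof, ordinally efficient and envy-free.*

With at most two agents, RP has these properties. Theorems 1 and 4 therefore give an exact boundary.

**Corollary 1.** *A strategy-proof, ordinally efficient and envy-free mechanism exists if and only if $n\le3$. The same holds with symmetry in place of envy-freeness.*

**Example 2.** Let the rankings be $abc$, $acb$ and $bca$, and let the first agent have intensity $t$. RP gives her $(\frac12,\frac16,\frac13)$ and gives the third agent $(0,\frac56,\frac16)$, so she is envious when $t>3/4$. Our mechanism gives her $b$ with probability $t/3$, and she pays for it with some probability of $a$. This removes her envy. Averaged over $t$, her probability of $b$ is still $1/6$. ♦

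### 5.2 Ordinal Intensities

A utility function induces the *intensity relation*

$$(a,b)\mathrel{\dot\succsim_i}(c,d)\iff u_i(a)-u_i(b)\ge u_i(c)-u_i(d).$$

A mechanism *uses only ordinal intensities* if its outcome depends only on these relations. Gerasimou (2026) extends RP by letting agents swap items on the basis of such relations, and observes that they can gain by misreporting them. The following extension instead lets an agent's intensities decide whether she gambles on her position in the queue.

*Step 1.* Draw a uniformly random order of the agents and cut it into consecutive triples. The triples are served in turn. Any one or two agents left at the end choose in the order drawn.

*Step 2.* Let the current triple be ordered $hjl$. Toss a fair coin. On heads, the three agents take their favourite remaining items in this order.

*Step 3.* On tails, let $y_1,y_2,y_3$ be the items that $j$ would take under the orders $jhl$, $hjl$ and $hlj$. If $(y_2,y_3)\mathrel{\dot\succsim_j}(y_1,y_2)$, use the order $hjl$. Otherwise use $jhl$ or $hlj$ with equal probabilities.

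**Proposition 1.** *For every $n\ge3$, this mechanism uses only ordinal intensities and is strategy-proof, symmetric and ex-post efficient. If all agents have the ranking $a_1\succ\dots\succ a_n$, each of them weakly prefers it to RP. Some agent strictly prefers it if, for some $m$, the comparison $(a_{3m-1},a_{3m})\mathrel{\dot\succsim_i}(a_{3m-2},a_{3m-1})$ holds for some agents and fails for others.*

One might hope to exhaust all the gains that ordinal intensities reveal. Call $x$ *efficient given ordinal intensities* if there is no $y$ that every agent weakly prefers under every utility function inducing her intensity relation, with strict preference for some agent and some such function. This notion lies between ordinal and ex-ante efficiency. Unlike Gerasimou's intensity-efficiency, it makes no interpersonal comparisons.

**Proposition 2.** *For $n\ge3$, no mechanism that uses only ordinal intensities is strategy-proof, symmetric and efficient given ordinal intensities.*

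## 6 Concluding Remarks

The ordinal inefficiency of fair and strategy-proof assignment is not caused by ignoring intensities. With four or more agents it persists under every form of elicitation, and in district markets its average size is the same for all strategy-proof and ex-post efficient mechanisms. Intensities are nevertheless useful. They can be elicited truthfully, they can raise every agent's welfare at some profiles, and with three agents they remove envy that no efficient and strategy-proof ranking-based mechanism can avoid.

Two questions remain open. The first is whether strategy-proofness and envy-freeness are compatible with *ex-post* efficiency when $n\ge4$. The second concerns markets with a fixed number of item types and many copies of each. There RP is asymptotically ordinally efficient (Che and Kojima, 2010), and our argument does not decide whether intensities permit exact ordinal efficiency.

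## Appendix: Remaining Proofs

***Proof of Theorem 3.*** *Part 3.* Pass to a submarket with $k$ districts of size $k$, and fix a test profile. Let $\ell_g$ be the probability that the willing agent of district $g$ receives no local item.

If she reported the averse type, symmetry would give all members of $N_g$ the same expected utility. By (3), their probabilities of $X_g$ would then differ by at most $2\delta$. These probabilities average $1-1/k$, so hers would be at most $1-1/k+2\delta$. By (2), $\ell_g\ge1/k-4\delta$.

At the test profile, the willing agents therefore hold a total of

$$\sum_g\ell_g-(1-W)\ge W-4k\delta$$

of the fallback items, while the averse agents hold $W$ of item $c$. Exchanging the amount $\mu=\max\{W-4k\delta,0\}$ between the two groups gives a dominating allocation. By Theorem 2, $\mathbb E\,\mu\ge(1-1/k)^k-\varepsilon$ once $T$ is large. This proves part 3.

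*Part 2.* Form $\lfloor n/4\rfloor$ cells, each a district market with $k=r_1=r_2=2$. Put any remaining agents and items in one more cell, with fixed reports. Draw independent, uniformly random test profiles for the four-agent cells.

The preceding argument applies to each such cell conditionally on the reports in the others. Its exchange contributes $2\mu$ to the loss, and exchanges in different cells can be made simultaneously. For large $T$, the expected loss is therefore at least $\frac12\lfloor n/4\rfloor-\varepsilon$.

*Part 1.* Fix a value of $T$ that works in the proof of Theorem 1 for $n=4$. Let $\Omega$ be the finite set of all type profiles of that district market. That proof shows that no map from $\Omega$ to random allocations is symmetric, ordinally efficient and strategy-proof within $\Omega$.

Suppose that part 1 fails. Then there are strategy-proof and symmetric mechanisms $f^m$, for $n_m\ge4$ agents, whose loss never exceeds $\gamma_mn_m$, where $\gamma_m\to0$. As in part 2, form $B=\lfloor n_m/4\rfloor\ge n_m/7$ copies of the district market, giving items outside an agent's copy values in $(-3,-2)$.

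At each profile in $\Omega^B$, choose an ordinally efficient $y^m$ that dominates the outcome of $f^m$. One is obtained by maximizing total expected utility over the compact set of dominating allocations. By (F1), $y^m$ keeps every item within its cell.

Under the uniform distribution on $\Omega^B$, there is a copy for which $\frac12\sum_i\|y_i^m-f_i^m\|_1$, summed over its four agents, has expectation at most $7\gamma_m$. Fix the reports in the other copies so that the conditional expectation is also at most $7\gamma_m$. The sum is then at most $7|\Omega|\gamma_m$ at every profile in $\Omega$.

Restricting $y^m$ to this copy gives an ordinally efficient map on $\Omega$. Since utilities are bounded, it satisfies the symmetry and incentive constraints up to errors that tend to zero. A subsequence of these maps converges, and the limit satisfies those constraints exactly. At each profile, the support of the limit is contained in that of all sufficiently late terms, so the limit is ordinally efficient by (F2). This is a contradiction. ■

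***Proof of Theorem 4.*** We use three observations.

First, an agent with ranking $abc$ and intensity $t$ has

$$u\cdot P(\tau)=\frac12+\frac{t^2-(t-\tau)^2}6,\qquad u\cdot Q(\tau)=\frac12+\frac{\tau^2}6,\qquad u\cdot z(\tau)=\frac{t-\tau}3. \tag{5}$$

In particular, she is indifferent between the lotteries over which a tie in scores randomizes. A tie at score zero is also harmless, since $P(0)=Q(0)$.

Second, $P(\tau)$ and $Q(\tau)$ give probability at most $1/3$ to $b$ and at least $1/3$ to $c$.

Third, a lottery is best in a set if it maximizes the probability of the agent's favourite and minimizes that of her worst item. We then call it *clearly best*.

*Ordinal efficiency.* Case 1 is immediate. In Cases 2 and 3, every agent who may receive $a$ ranks it first, and every agent who may receive $b$ prefers it to $c$. Thus $\rhd$ is contained in the linear order $a,b,c$, and (F2) applies.

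*Envy-freeness.* Case 1 is immediate. In Case 3 the claim follows from (5) and from the fact that $u\cdot z(\tau)<0$ for the ranking $acb$.

In Case 2, $R(\tau)$ is clearly best among the three lotteries for the third agent, and $Q(\tau)$ is clearly best for a rival with ranking $acb$. A rival with ranking $abc$ has intensity $t\le\tau$ and obtains utility $\frac12+\frac{\tau^2}6$. By (5), neither $P(\tau)$ nor $Q(\tau)$ gives her more. Finally,

$$u\cdot R(\tau)\le\tau-\frac{\tau^2}3=\frac12+\frac{\tau^2}6-\frac{(1-\tau)^2}2 .$$

*Strategy-proofness.* Fix the reports of two agents. We list the lotteries that the third can obtain, up to mixtures, and check that the truth gives her a best one. Up to renaming items, there are three configurations.

*(a) The others have different favourites, $a$ and $b$.* Let $\sigma$ be the score of the one whose favourite is $a$. Reporting the favourite $a$ yields $Q(\sigma)$, or $P(\tau)$ for some $\tau\ge\sigma$. Reporting the favourite $b$ yields a lottery of the same forms with $a$ and $b$ exchanged. Reporting the favourite $c$ yields $c$ for sure.

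With ranking $abc$ and intensity $t$, the truth gives utility $\frac12+\frac16\max\{t,\sigma\}^2$. By (5), this is at least the utility of $Q(\sigma)$ and of every $P(\tau)$, including $P(1)=\mathbf e$. The remaining lotteries give at most $1/3$ to $a$ and at least $1/3$ to $c$, so they are no better than $\mathbf e$.

With ranking $acb$, the truth gives $Q(\sigma)$, which is clearly best. An agent whose favourite is $b$ is treated symmetrically, and one whose favourite is $c$ receives it.

*(b) Both others have ranking $abc$, with intensities $\sigma_1\le\sigma_2$.* The obtainable lotteries are

$$\mathbf e-z(\sigma_1),\qquad\mathbf e,\qquad\mathbf e+z(\sigma_2),\qquad R(\sigma_2),\qquad(0,0,1).$$

With ranking $abc$, the truth gives the first if $t<\sigma_1$, the second if $\sigma_1<t<\sigma_2$, and the third if $t>\sigma_2$. By (5), this is the best of the first three. The fourth is worse than the third, since it results from moving the probability of $a$ to $b$. The fifth is worst of all.

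With ranking $acb$, the truth gives the first lottery. With favourite $b$ it gives the fourth, and with favourite $c$ the fifth. In each of these cases that lottery is clearly best.

*(c) The others have rankings $abc$ and $acb$, with intensities $\sigma$ and $\sigma'$.* The obtainable lotteries are $\mathbf e$, $\mathbf e+z(\sigma)$ and $R(\sigma)$, together with the images of $\mathbf e+z(\sigma')$ and $R(\sigma')$ under the exchange of $b$ and $c$.

With ranking $abc$, the truth gives $\mathbf e$ if $t<\sigma$ and $\mathbf e+z(\sigma)$ if $t>\sigma$, which is the better of the two. As in (b), $R(\sigma)$ is worse than $\mathbf e+z(\sigma)$. The two images give at most $1/3$ to $a$ and at least $2/3$ to $c$, so they are worse than $\mathbf e$.

With favourite $b$, the truth gives $R(\sigma)$, which is clearly best. The remaining rankings follow by exchanging $b$ and $c$. ■

***Proof of Proposition 1.*** The mechanism uses only rankings and comparisons of differences, and it does not use the agents' names. It is ex-post efficient by (F3).

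*Strategy-proofness.* An agent outside the triples simply chooses from a set that she cannot influence. For an agent in a triple, condition on its three members and on the set $Y$ of items available to it. Her report affects neither. Twelve equally likely events remain, given by six orders and two sides of the coin.

For $Z\subsetneq Y$, let $\beta(Z)$ be the lottery that gives her reported favourite in $Y\setminus Z$ for sure. Truth-telling maximizes her utility from any non-negative combination of such lotteries whose sets and weights do not depend on her report. This covers every heads event.

On tails, the middle agent $j$ receives either the outcome of $hjl$ or the average of the outcomes of $jhl$ and $hlj$. A false ranking improves neither. Under truthful reporting, Step 3 selects the first exactly when $2u_j(y_2)\ge u_j(y_1)+u_j(y_3)$, so it selects the better one.

For the other two positions, let $a,b,c$ be $j$'s three best items in $Y$, in that order. If $h$'s favourite is not $a$, then $y_1=y_2$ and the order is kept. If it is $a$, the order is changed exactly when

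$$(a,b)\mathrel{\dot\succ_j}(b,c)\quad\text{or}\quad l\text{'s favourite in }Y\setminus\{a\}\text{ is not }b. \tag{6}$$

Condition (6) does not depend on $h$'s report. If it fails, $h$ receives $\beta(\varnothing)$. If it holds, she receives $\frac12\beta(\varnothing)+\frac12\beta(\{a\})$, whether or not her favourite is $a$. So the truth is optimal for $h$.

Agent $l$ can affect the order only when $h$'s favourite is $a$ and $(b,c)\mathrel{\dot\succsim_j}(a,b)$. In that case let $d$ be $h$'s second choice in $Y$. If $d=b$, then $l$ receives $\beta(\{a,b\})$ whatever she reports. If $d\ne b$, her lottery is

$$\beta(\{a,b\})+\tfrac12\beta(\{a,d\})-\tfrac12\beta(\{a\}).$$

Indeed, if her reported favourite in $Y\setminus\{a\}$ is $b$, the order is kept and the last two terms cancel. Otherwise the order is changed and $\beta(\{a,b\})=\beta(\{a\})$.

Pair this event with the heads event in which the order is $hlj$, where she receives $\beta(\{a\})$. The two lotteries sum to $\beta(\{a,b\})+\frac12\beta(\{a,d\})+\frac12\beta(\{a\})$, so the truth is optimal on the pair. The two tails events in which she is last are paired with different heads events. Hence the mechanism is strategy-proof.

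*Welfare.* Under a common ranking, the $m$th triple divides the items $a=a_{3m-2}$, $b=a_{3m-1}$ and $c=a_{3m}$. RP gives each of its members the uniform lottery $\mathbf e$ on these items, and so does heads.

Let $\theta_i=1$ if $(b,c)\mathrel{\dot\succsim_i}(a,b)$, and $\theta_i=0$ otherwise. On tails, a middle agent with $\theta=1$ receives $b$, and each of the others receives $(\frac12,0,\frac12)$ on average. A middle agent with $\theta=0$ receives $(\frac12,0,\frac12)$, and each of the others receives $(\frac14,\frac12,\frac14)$ on average. On tails, an agent $i$ with partners $j$ and $l$ therefore receives

$$\mathbf e+\frac13\Big(\theta_i-\frac{\theta_j+\theta_l}2\Big)\Big(-\frac12,\,1,\,-\frac12\Big).$$

Her utility for the last vector is non-negative if $\theta_i=1$ and negative if $\theta_i=0$. She thus never loses, and she gains when $\theta_i=0$ and a partner has $\theta=1$. Under the stated condition, such a triple occurs with positive probability. ■

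***Proof of Proposition 2.*** For $n\ge4$ the claim follows from Theorem 1. Let $n=3$ and suppose that such a mechanism exists.

Let $\mathsf H$ and $\mathsf L$ be the intensity relations induced by $(1,t,0)$ for $t\in(\frac12,1)$ and $t\in(0,\frac12)$, respectively. Let $\mathsf B$ be the relation induced by $(t,1,0)$ for $t\in(\frac12,1)$. Call $p(a)+\frac12p(b)$ the *worth* of a lottery $p$. The three agents' worths always sum to $3/2$.

Letting $t\to\frac12$ in the incentive constraints shows that an agent's worth is unchanged when she switches between $\mathsf H$ and $\mathsf L$. Letting $t\to1$ shows that her probability of $\{a,b\}$ is unchanged when she switches between $\mathsf H$ and $\mathsf B$. Two agents who both report $\mathsf H$, or both report $\mathsf L$, receive the same lottery, because symmetry equates their utilities for an interval of values of $t$.

At $\mathsf{HHH}$ and $\mathsf{LLL}$ all agents receive $\mathbf e$. By single switches and symmetry, every agent also has worth $1/2$ at $\mathsf{HLH}$ and at $\mathsf{LLH}$. A lottery of worth $1/2$ has $p(a)=p(c)$, so it either gives $b$ for sure or gives positive probability to both $a$ and $c$.

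If an $\mathsf H$-agent holds both $a$ and $c$, then no $\mathsf L$-agent holds $b$. Otherwise, trading a little of $b$ for the even mixture of $a$ and $c$ would benefit both under all consistent utilities. It follows that each $\mathsf H$-agent receives $(\frac14,\frac12,\frac14)$ at $\mathsf{HLH}$, and that the $\mathsf H$-agent receives $b$ for sure at $\mathsf{LLH}$.

Now let agent 3 switch from $\mathsf H$ to $\mathsf B$. She then cannot hold $a$, since another agent would hold $b$ and both would gain by swapping. Her probabilities of $b$ at $\mathsf{HHB}$, $\mathsf{HLB}$ and $\mathsf{LLB}$ are therefore $2/3$, $3/4$ and $1$. The total worths of agents 1 and 2 at these profiles are accordingly $7/6$, $9/8$ and $1$.

At $\mathsf{HLB}$, however, agent 1 has the same worth as at $\mathsf{LLB}$, namely $1/2$. Agent 2 has the same worth as at $\mathsf{HHB}$, namely $7/12$. Their total is $13/12\ne9/8$, a contradiction. ■
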